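\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\keyword}[1]{\textbf{\emph{#1}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\ap}{\Phi_{\geq -1}}
\newcommand{\gr}{\mathrm{Gr}}

\title{Bounded Ratios in Cluster Algebras of Finite Type by Counting Roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gekhtman, Greenberg and Soskin showed that, in a full rank cluster algebra of
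finite type, the $u$-variables generate the cone of Laurent monomials in cluster
variables that are bounded on the positive locus. Their proof rests on the Laurent
theorem for $Y$-systems. We give a short proof whose only input from the theory of
finite type is the number of cluster variables. Each almost positive root defines a
curve in the positive locus, and the orders of vanishing along these curves form
the basis dual to the $u$-variables.
\end{abstract}

\maketitle

\section{Introduction}

A real matrix is totally positive when all of its minors are positive. These minors
satisfy many inequalities, the simplest being
$a_{11}a_{22}-a_{12}a_{21}\le a_{11}a_{22}$. An inequality between two products of
minors says that their ratio is bounded, and Fallat and Johnson \cite{FJ} asked for
a description of all such ratios. Ratios with two minors in both numerator and
denominator were treated in \cite{FGJ,Sk,BF}, and the cone of all bounded ratios was
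shown to be finitely generated in \cite{SG}. Since minors are cluster variables, the
question has a wider form.

\begin{problem}
Which Laurent monomials in the cluster variables of a cluster algebra are bounded on
its positive locus?
\end{problem}

Gekhtman, Greenberg and Soskin posed this problem and solved it in finite type.

\begin{theorem}[\cite{GGS}]\label{thm:main}
Take a full rank cluster algebra of finite type with $N$ mutable cluster variables.
For each source $k$ of each Dynkin seed, form the $u$-variable
\[
   \frac{\prod_{j\,:\,b_{kj}>0}x_j^{\,b_{kj}}}{x_k\,x_k'},
\]
where $x_k'$ is the mutation of $x_k$ and the product includes frozen variables.
Exactly $N$ distinct ratios arise in this way. They are linearly independent and
generate the cone of bounded ratios, so they are its extreme rays.
\end{theorem}

\begin{corollary}[\cite{GGS}]\label{cor:one}
In such an algebra, a bounded ratio never exceeds $1$.
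\end{corollary}

The purpose of this note is to give a simpler proof. The proof in \cite{GGS} bounds
the dimension of the cone by $N$. It then constructs, for each $u$-variable, a curve
along which that variable and no other tends to $0$. The second step is the hard
one, and it uses two structure theorems. One says that every cluster variable sits
at exactly one source of a Dynkin seed. The other is the Laurent theorem for
$Y$-systems \cite[Theorem~1.5]{FZY}, which gives the denominator and constant term
of the $Y$-variable at every such source. That theorem was proved by folding,
explicit expansions, and computer calculations in types $E_6$, $E_7$, $E_8$; a later
approach to $Y$-systems goes through $F$-polynomials \cite{FZ4}.

We keep the dimension bound and the idea of test curves from \cite{GGS}, but we use
neither structure theorem. The change is to choose the curves first. In one fixed
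seed we take a curve for each almost positive root, using the coordinates of the
root as growth rates. Mutation at all sources merely permutes these vectors of
growth rates. Since $-e_i$ is the only almost positive root whose $i$th coordinate
is negative, each $u$-variable we meet tends to $0$ along exactly one curve. There
are $N$ curves, and the dimension bound finishes the proof. We never need to
expand a $Y$-variable or to know when the mutations return to the initial seed.
The one substantial result we quote is that $N$ is the number of almost positive
roots \cite{FZ2}, a fact that \cite{GGS} uses as well.

Several ingredients have earlier sources. The permutations of almost positive roots
are those of Fomin and Zelevinsky \cite{FZY}. They also evaluate tropical
$Y$-variables at these roots, both to define compatibility degrees and to construct
universal coefficients \cite[Section~12]{FZ4}. The $u$-variables and their duality
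with the rays of the cluster fan, of which Proposition~\ref{prop:dual} is a form,
were studied by Arkani-Hamed, He and Lam \cite{AHL} using $F$-polynomials; see
\cite{AFPST} for a treatment by representation theory. Baldi and Kummer \cite{BK}
show that on any semialgebraic subset of the positive orthant the bounded cone is
dual to the tropicalization. Our proof does not depend on these results.

Section~\ref{sec:cluster} fixes notation and proves a lemma about roots.
Section~\ref{sec:ratios} proves Theorem~\ref{thm:main}, together with a formula for
the exponents in the factorization of a bounded ratio.

\section{Cluster Algebras}\label{sec:cluster}

We follow the conventions of \cite{GGS} and write $[a]_+=\max(a,0)$.

\begin{definition}
A \keyword{seed} consists of algebraically independent variables
$x_1,\dots,x_{n+m}$ and an $n\times(n+m)$ integer matrix $\tB=(b_{ij})$ whose left
$n\times n$ block $B$ is skew symmetrizable. The first $n$ variables are
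\keyword{mutable} and the others are \keyword{frozen}. For $k\le n$ put
$M_k^{\pm}=\prod_j x_j^{[\pm b_{kj}]_+}$. The \keyword{$Y$-variables} of the seed
are $y_k=M_k^+/M_k^-$.
\end{definition}

\keyword{Mutation} at $k\le n$ replaces $x_k$ by the variable $x_k'$ given by
\begin{equation}\label{eq:x}
   x_kx_k'=M_k^++M_k^-=(1+y_k)M_k^-.
\end{equation}
It negates row $k$ and column $k$ of $\tB$, and adds
$[b_{ik}]_+[b_{kj}]_+-[-b_{ik}]_+[-b_{kj}]_+$ to every other entry $b_{ij}$.
Substitution gives the usual rule for the new $Y$-variables:
\begin{equation}\label{eq:y}
   y_k'=y_k^{-1},\qquad
   y_i'=\begin{cases}
      y_i(1+y_k)^{-b_{ik}} & i\ne k,\ b_{ik}\le 0,\\
      y_i(1+y_k^{-1})^{-b_{ik}} & i\ne k,\ b_{ik}>0.
   \end{cases}
\end{equation}
The \keyword{cluster variables} are the variables of all seeds obtained by repeated
mutation. A point of the \keyword{positive locus} is a choice of positive values for
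the variables of one seed. By \eqref{eq:x} it gives every cluster variable a positive
value.

The cluster algebra has \keyword{full rank} if $\tB$ has rank $n$. This does not
depend on the seed, because mutation multiplies $\tB$ on both sides by matrices
invertible over $\Z$ \cite[proof of Lemma~3.2]{BFZ}.

\subsection{Finite Type}

\begin{definition}
A mutable index $k$ is a \keyword{source} if row $k$ of $B$ is nonnegative, and a
\keyword{sink} if it is nonpositive. A \keyword{Dynkin seed} is a seed in which every
mutable index is a source or a sink and $A=(2\delta_{ij}-|b_{ij}|)_{i,j\le n}$ is the
Cartan matrix of a finite root system, possibly reducible. A cluster algebra has
\keyword{finite type} if it has a Dynkin seed.
\end{definition}

Fix a Dynkin seed $\Sigma_0$. We realize its root system in $\R^n$, with simple roots
$e_1,\dots,e_n$ and simple reflections $s_i(d)=d-(Ad)_i\,e_i$. Recall that $A$ is
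invertible and that $s_i$ permutes the positive roots other than $e_i$
\cite[Sections~10.2 and~11.1]{Hum}. The set $\ap$ of \keyword{almost positive roots}
consists of the positive roots and $-e_1,\dots,-e_n$.

\begin{theorem}[{\cite[Theorem~1.9]{FZ2}}]\label{thm:count}
The number $N$ of mutable cluster variables equals $|\ap|$.
\end{theorem}

The matrices in \cite{FZ2} are the transposes of ours. This replaces the root system
by its dual and leaves the count unchanged.

Partition $\{1,\dots,n\}$ into a set $I_0$ of sources and a set $I_1$ of sinks of
$\Sigma_0$; an isolated index may go in either. For $r\in\Z$ let
$I_r=I_{r\bmod 2}$, and define $\tau_r\colon\R^n\to\R^n$ by
\[
   (\tau_rd)_i=\begin{cases}
      -d_i+\sum_{j\le n}|b_{ij}|\,[d_j]_+ & i\in I_r,\\
      d_i & i\notin I_r.
   \end{cases}
\]
The next lemma is part of \cite[Proposition~2.4 and Theorem~2.6]{FZY}. We prove it
directly, by an averaging argument in the manner of \cite{BGP}.

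\begin{lemma}\label{lem:roots}
The maps $\tau_0$ and $\tau_1$ permute $\ap$. Every nonempty subset of $\ap$ stable
under both contains some $-e_i$.
\end{lemma}

\begin{proof}
Since $b_{ij}=0$ for $i,j\in I_r$, the map $\tau_r$ agrees on positive roots with the
linear map $S_r=\prod_{i\in I_r}s_i$. So it permutes the positive roots outside
$\{e_i:i\in I_r\}$. It swaps $e_i$ and $-e_i$ for $i\in I_r$, and it fixes the
remaining $-e_j$.

Suppose that a nonempty stable subset contains only positive roots. Then the sum
$\rho$ of its elements is nonzero and is fixed by $S_0$ and $S_1$. For $i\in I_r$ we
have $(S_r\rho)_i=\rho_i-(A\rho)_i$. Hence $A\rho=0$, which is impossible.
\end{proof}

\begin{example}\label{ex:C2}
Take $\tB=B=\left(\begin{smallmatrix}0&1\\-2&0\end{smallmatrix}\right)$, a full rank
seed of type $C_2$. Its six cluster variables, indexed modulo $6$, satisfy
$x_{j-1}x_{j+1}=1+x_j$ for even $j$ and $x_{j-1}x_{j+1}=1+x_j^2$ for odd $j$. The six
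almost positive roots form two orbits:
\[
   (-1,0)\xleftrightarrow{\ \tau_0\ }(1,0)\xleftrightarrow{\ \tau_1\ }(1,2),
   \qquad
   (0,-1)\xleftrightarrow{\ \tau_1\ }(0,1)\xleftrightarrow{\ \tau_0\ }(1,1).
\]
\end{example}

\section{Bounded Ratios}\label{sec:ratios}

From now on the cluster algebra has full rank and finite type, and $\tB$ is the
matrix of $\Sigma_0$.

\begin{definition}
A \keyword{ratio} is a formal monomial with real exponents in the $N$ mutable and $m$
frozen cluster variables. We identify it with its exponent vector in $V=\R^{N+m}$. It
is \keyword{bounded} if it is bounded as a function on the positive locus. The bounded
ratios form a convex cone $C\subset V$.
\end{definition}

In \cite{GGS} the cone is spanned by the bounded ratios with integer exponents. We
will show that $C$ is generated by such ratios, so the two cones agree.

\begin{definition}
For $\beta\in\R^{n+m}$, consider the curve in the positive locus on which the
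variables of $\Sigma_0$ are $x_j=t^{\beta_j}$, for $0<t<\infty$. Let $f$ be built from
these variables and $1$ by sums, products and real powers. Along the curve
$f\sim ct^d$ as $t\to\infty$, for some $c>0$ and $d\in\R$. We call $d$ the
\keyword{degree} $\deg_\beta f$.
\end{definition}

Degrees add under products, and the degree of a sum is the maximum of the degrees. In
particular $\deg_\beta$ is a linear functional on $V$, and it is nonpositive on $C$.

\subsection{Torus Action}

The curves with $\tB\beta=0$ lie in an orbit of the torus that rescales the cluster
variables. As in \cite{GGS}, they bound the dimension of $C$.

\begin{lemma}\label{lem:dim}
The linear span of $C$ has dimension at most $N$.
\end{lemma}

\begin{proof}
Let $\tB\beta=0$. Along the curve of $\beta$ the $Y$-variables of $\Sigma_0$ equal
$1$, so by \eqref{eq:y} those of every seed are constant. By \eqref{eq:x} and
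induction, every cluster variable, and hence every ratio, has the exact form $ct^d$.
This is bounded on $0<t<\infty$ only if $d=0$. Thus $\deg_\beta$ vanishes on $C$.
The kernel of $\tB$ contains $m$ independent vectors, and their functionals on $V$
are independent because $\deg_\beta x_j=\beta_j$.
\end{proof}

\subsection{U Variables}

\begin{definition}
The \keyword{$u$-variable} at a source $k$ of a Dynkin seed is the ratio
$M_k^+/(x_kx_k')$.
\end{definition}

By \eqref{eq:x} it equals $y_k/(1+y_k)$ as a function. So it is less than $1$ on the
positive locus and lies in $C$.

For each $\gamma\in\ap$, full rank allows us to choose $\beta\in\R^{n+m}$ with
\begin{equation}\label{eq:curve}
   (\tB\beta)_i=\gamma_i\quad(i\in I_0),\qquad
   (\tB\beta)_i=-\gamma_i\quad(i\in I_1).
\end{equation}
We write $\deg_\gamma$ for the degree along this curve.

\begin{proposition}\label{prop:dual}
For each $\alpha\in\ap$ there is a $u$-variable $v_\alpha$ such that
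$\deg_\alpha v_\alpha=-1$, and $\deg_\gamma v_\alpha=0$ for all other $\gamma\in\ap$.
\end{proposition}

\begin{proof}
Define seeds $\Sigma_r$ for $r\in\Z$ by requiring that mutation at all indices of
$I_r$ turns $\Sigma_r$ into $\Sigma_{r+1}$. Mutation at a source or sink changes $B$
only by negating a row and a column. Hence $\Sigma_r$ is a Dynkin seed with block
$(-1)^rB$, and the indices in $I_r$ are sources of it.

Let $y_i(r)$ be the $Y$-variables of $\Sigma_r$. Put $p_i(r)=y_i(r)$ for $i\in I_r$,
and $p_i(r)=y_i(r)^{-1}=y_i(r-1)$ for $i\notin I_r$. In both cases $p_i(r)$ is the
$Y$-variable at a source of a Dynkin seed. Rule \eqref{eq:y} becomes
\[
   p_i(r+1)=\begin{cases}
      p_i(r)^{-1}\prod_{j\le n}\bigl(1+p_j(r)\bigr)^{|b_{ij}|} & i\in I_{r+1},\\
      p_i(r) & i\notin I_{r+1}.
   \end{cases}
\]
Let $\pi_r(\gamma)$ be the vector with entries $\deg_\gamma p_i(r)$. By
\eqref{eq:curve} we have $\pi_0(\gamma)=\gamma$, and taking degrees in the recursion
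gives $\pi_{r+1}=\tau_{r+1}\pi_r$. By Lemma~\ref{lem:roots}, every $\pi_r$ is
therefore a permutation of $\ap$.

Since $\tau_r$ is an involution, we also have $\pi_{r-1}=\tau_r\pi_r$. So the set
$\{\pi_r(\alpha):r\in\Z\}$ is stable under $\tau_0$ and $\tau_1$. By
Lemma~\ref{lem:roots} there are $r$ and $i$ with $\pi_r(\alpha)=-e_i$. Choose any
such pair, and let $v_\alpha$ be the $u$-variable $p_i(r)/(1+p_i(r))$. Then
\[
   \deg_\gamma v_\alpha=\min\bigl(\pi_r(\gamma)_i,\,0\bigr).
\]
The only element of $\ap$ with negative $i$th coordinate is $-e_i$, and
$\pi_r(\gamma)=-e_i$ only for $\gamma=\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:one}]
The ratios $v_\alpha$ lie in $C$. They are linearly independent by
Proposition~\ref{prop:dual}, and there are $N$ of them by Theorem~\ref{thm:count}.
By Lemma~\ref{lem:dim} they form a basis of the span of $C$. Expand $R\in C$ in this
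basis and apply each $\deg_\alpha$ to find the coefficients:
\begin{equation}\label{eq:factor}
   R=\prod_{\alpha\in\ap}v_\alpha^{\,-\deg_\alpha R}.
\end{equation}
The exponents are nonnegative because $R$ is bounded. Hence the $v_\alpha$ generate
$C$ and are its extreme rays, and $R\le1$.

It remains to see that every $u$-variable $v$ is one of the $v_\alpha$. Say $v$ sits
at the source $k$ of a Dynkin seed. Repeat the argument with that seed as $\Sigma_0$
and with $k\in I_0$, choosing $(r,i)=(0,k)$ for the root $-e_k$. This shows that $v$
spans an extreme ray of $C$, so $v=v_\alpha^{\,c}$ for some $\alpha$ and some $c>0$.
The smallest exponent in any $u$-variable is $-1$, so $c=1$.
\end{proof}

Formula \eqref{eq:factor} also gives a criterion for integer factorization.

\begin{corollary}\label{cor:int}
Suppose that the matrix of some seed maps $\Z^{n+m}$ onto $\Z^n$. Then every bounded
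ratio with integer exponents is a product of nonnegative integer powers of
$u$-variables.
\end{corollary}

\begin{proof}
Like full rank, the hypothesis is preserved by mutation. So \eqref{eq:curve} has an
integer solution $\beta$. Along its curve every cluster variable is a rational
function of $t$, and thus has integer degree.
\end{proof}

\begin{example}
The standard seed of the Grassmannian $\gr(k,\ell)$ is a $k\times(\ell-k)$ grid with
one extra frozen node. Each mutable node $(a,b)$ is joined to $(a+1,b+1)$ by a single
arrow, and its other neighbors in the grid have coordinate sum at most $a+b+1$. The
columns indexed by the nodes $(a+1,b+1)$ therefore form a triangular matrix with
diagonal entries $\pm1$. So Corollary~\ref{cor:int} applies to $\gr(2,\ell)$,
$\gr(3,6)$, $\gr(3,7)$ and $\gr(3,8)$. In \cite{GGS} the last three cases were
settled by computation.
\end{example}

\begin{example}
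In Example~\ref{ex:C2} the curve of $\gamma$ is $x_1=t^{\gamma_2/2}$,
$x_2=t^{\gamma_1}$. The exchange relations give the following degrees
$\deg_\gamma x_j$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|rrrrrr|c}
\gamma & x_1 & x_2 & x_3 & x_4 & x_5 & x_6 & v_\gamma\\ \hline
(-1,0) & 0 & -1 & 0 & 1 & 1 & 1 & x_2/(x_1x_3)\\
(0,1)  & \frac12 & 0 & -\frac12 & 0 & \frac12 & 1 & x_3^2/(x_2x_4)\\
(1,2)  & 1 & 1 & 0 & -1 & 0 & 1 & x_4/(x_3x_5)\\
(1,1)  & \frac12 & 1 & \frac12 & 0 & -\frac12 & 0 & x_5^2/(x_4x_6)\\
(1,0)  & 0 & 1 & 1 & 1 & 0 & -1 & x_6/(x_5x_1)\\
(0,-1) & -\frac12 & 0 & \frac12 & 1 & \frac12 & 0 & x_1^2/(x_6x_2)
\end{array}
\]
The bounded ratio $x_1x_3x_5/(x_2x_4x_6)$ considered in \cite{GGS} has degree
$-\frac12$ in the second, fourth and sixth rows and degree $0$ in the others.
Formula \eqref{eq:factor} writes it as $(v_{(0,1)}v_{(1,1)}v_{(0,-1)})^{1/2}$. Here
$\det B=2$, so Corollary~\ref{cor:int} does not apply.
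\end{example}

\begin{thebibliography}{AFPST}

\bibitem[AFPST]{AFPST}
N.~Arkani-Hamed, H.~Frost, P.-G.~Plamondon, G.~Salvatori and H.~Thomas,
\emph{Configuration spaces of finite representation type algebras},
arXiv:2512.24870.

\bibitem[AHL21]{AHL}
N.~Arkani-Hamed, S.~He and T.~Lam,
\emph{Cluster configuration spaces of finite type},
SIGMA \textbf{17} (2021), 092.

\bibitem[BK26]{BK}
L.~Baldi and M.~Kummer,
\emph{A note on bounded ratios},
arXiv:2609.03934.

\bibitem[BFZ05]{BFZ}
A.~Berenstein, S.~Fomin and A.~Zelevinsky,
\emph{Cluster algebras III: Upper bounds and double Bruhat cells},
Duke Math. J. \textbf{126} (2005), 1--52.

\bibitem[BGP73]{BGP}
I.~N.~Bernstein, I.~M.~Gelfand and V.~A.~Ponomarev,
\emph{Coxeter functors and Gabriel's theorem},
Russian Math. Surveys \textbf{28} (1973), no.~2, 17--32.

\bibitem[BF08]{BF}
A.~Boocher and B.~Froehle,
\emph{On generators of bounded ratios of minors for totally positive matrices},
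Linear Algebra Appl. \textbf{428} (2008), 1664--1684.

\bibitem[FGJ03]{FGJ}
S.~Fallat, M.~Gekhtman and C.~Johnson,
\emph{Multiplicative principal-minor inequalities for totally nonnegative matrices},
Adv. in Appl. Math. \textbf{30} (2003), 442--470.

\bibitem[FJ00]{FJ}
S.~Fallat and C.~Johnson,
\emph{Determinantal inequalities: ancient history and recent advances},
Contemp. Math. \textbf{259} (2000), 199--212.

\bibitem[FZ03a]{FZ2}
S.~Fomin and A.~Zelevinsky,
\emph{Cluster algebras II: Finite type classification},
Invent. Math. \textbf{154} (2003), 63--121.

\bibitem[FZ03b]{FZY}
S.~Fomin and A.~Zelevinsky,
\emph{$Y$-systems and generalized associahedra},
Ann. of Math. \textbf{158} (2003), 977--1018.

\bibitem[FZ07]{FZ4}
S.~Fomin and A.~Zelevinsky,
\emph{Cluster algebras IV: Coefficients},
Compos. Math. \textbf{143} (2007), 112--164.

\bibitem[GGS26]{GGS}
M.~Gekhtman, Z.~Greenberg and D.~Soskin,
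\emph{Multiplicative inequalities in cluster algebras of finite type},
Algebr. Comb. \textbf{9} (2026), no.~1, 51--74; arXiv:2409.06642.

\bibitem[Hum72]{Hum}
J.~E.~Humphreys,
\emph{Introduction to Lie Algebras and Representation Theory},
Springer, 1972.

\bibitem[Ska04]{Sk}
M.~Skandera,
\emph{Inequalities in products of minors of totally nonnegative matrices},
J. Algebraic Combin. \textbf{20} (2004), 195--211.

\bibitem[SG25]{SG}
D.~Soskin and M.~Gekhtman,
\emph{On bounded ratios of minors of totally positive matrices},
Linear Algebra Appl. (2025).

\end{thebibliography}

\end{document}
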